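# CM Lifts over Reflex Fields for Isogeny Classes of Shimura F-crystals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Consider a Shimura $F$-crystal over a finite field and a maximal torus of its endomorphisms. For every prime and every reductive group we prove that, up to isogeny and an extension of the finite field, its $p$-divisible group lifts together with the torus over the ring of integers of the reflex field of the lift. Thus unramified tori lift over the Witt vectors. We also give a necessary and sufficient condition for a prescribed type to be realized over a prescribed discrete valuation ring, with or without an extension of the finite field. Vasiu's conjecture on CM lifts is proved in the polarized case and disproved in general.

## 1. Introduction

Let $p$ be a prime and let $k=\mathbb F_q$, where $q=p^r$. We write $W(k)$ for the Witt vectors, $B(k)$ for their fraction field, and $\sigma$ for the Frobenius. By Honda–Tate theory, an abelian variety over $k$ acquires a lift with *complex multiplication* (CM) once we enlarge $k$ and apply an isogeny [Ta]. Zink proved this for abelian varieties with a polarization and endomorphisms [Zi]. Vasiu asked for it in the presence of an arbitrary reductive group of crystalline symmetries [Va]. This paper determines the rings over which such lifts exist.

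**1.1. Isogeny classes.** Let $(M,\phi)$ be the contravariant Dieudonné module of a $p$-divisible group $D$ over $k$, and put $\gamma:=\phi^r$. Let $\mathcal G\subset\mathrm{GL}_M$ be a reductive, closed subgroup scheme whose generic fibre is normalized by $\phi$. The triple $\mathcal C=(M,\phi,\mathcal G)$ is a *Shimura $F$-crystal* if $\mathcal G$ has a *Hodge cocharacter* $\mu$. This means that $\mu$ has weights $0$ and $1$ on $M$ and that $\phi\circ\mu(p)^{-1}$ maps $M$ onto $M$. Our $\mu$ is the inverse of the one in [Va].

Let $\mathfrak I(\mathcal C)$ be the set of $h\in\mathcal G(B(k))$ such that $(h(M),\phi,h\mathcal Gh^{-1})$ is a Shimura $F$-crystal with a Hodge cocharacter conjugate to $\mu$. Let $D(h)$ be the corresponding $p$-divisible group. As in [Va], we consider two operations.

- $\mathfrak O_1$: replace $k$ by a finite extension.
- $\mathfrak O_2$: replace $D$ by $D(h)$, with $h\in\mathfrak I(\mathcal C)$.

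Let $V$ be the ring of integers of a finite, totally ramified extension $K$ of $B(k)$. For a lift $D_V$ of $D$, the module $H_{\rm dR}:=H^1_{\rm dR}(D_V/V)$ is a lattice in $M\otimes K$ which reduces to $M/pM$. One calls $D_V$ a *lift with respect to $\mathcal G$* if the closure of $\mathcal G_K$ in $\mathrm{GL}_{H_{\rm dR}}$ is reductive, has special fibre $\mathcal G_k$, and has a cocharacter that splits the Hodge filtration. These are conditions (b) to (d) of [Va, 1.2]. Our lifts have the stronger property of being *adapted* (see 2.4), as do all lifts that come from integral canonical models of Shimura varieties.

**1.1.1. Tori and types.** A *maximal torus of endomorphisms* of $\mathcal C$ is a $\mathbb Q_p$-torus $T$ of self-quasi-isogenies of $D$ whose extension to $B(k)$ is a maximal torus of $\mathcal G_{B(k)}$. Let $\Gamma:=\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$, with inertia group $I$. Let $X:=X_*(T)$, and let $\Phi$ be the set of roots of $T$ in $\mathcal G$. Let $\Omega\subset X$ be the Weyl orbit of cocharacters conjugate to $\mu$, and let $\nu\in X^\Gamma_{\mathbb Q}$ be the Newton cocharacter of $\phi$.

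A *type* of $T$ is an element $\eta\in\Omega$ whose $\Gamma$-average is $\nu$. Its field of definition $E_\eta$ is its *reflex field*. A lift *of type $\eta$* is one whose Hodge filtration is the weight $1$ space $F^1_\eta\subset M\otimes K$ of $\eta$. The action of $T$ lifts to an adapted lift, up to isogeny, if and only if that lift has a type $\eta$, and then $E_\eta\subset K$ (see 4.1).

**1.2. The Main Problem and earlier work.** Suppose that $D$ comes from an abelian variety $A$. We call $(A,\mathcal G)$ *polarized* if $\mathcal G$ preserves, up to scalars, the crystalline realization of some polarization of $A$. Let $\mathcal E\subset\mathcal G_{B(k)}$ be the connected subgroup whose Lie algebra is spanned by the endomorphisms of $A$ that lie in $\mathrm{Lie}(\mathcal G)$. Conjecture 1.2.2 of [Va] predicts that, up to $\mathfrak O_1$ and $\mathfrak O_2$, there is a CM abelian scheme which lifts $A$ with respect to $\mathcal G$, under either of the following conditions.

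**(H1)** The groups $\mathcal E$ and $\mathcal G_{B(k)}$ have the same rank.

**(H2)** The group $\mathcal G_{B(k)}$ is the stabilizer of the crystalline realizations of some Hodge cycles on the generic fibre of an abelian scheme over $W(k)$ that lifts $A$.

The main theorem of [Va], Theorem 1.2.5, concerns polarized pairs of $B_n$ and $D_n^{\mathbb R}$ type. Its part (b) says that for $p>2$ each maximal torus of endomorphisms lifts over some $V$. Its part (a) asserts that some lift over $W(k)$ carries the Frobenius endomorphism. Part (a) does not hold as stated (Example 6.1), and the step [Va, 5.3.4] behind it fails even for unramified tori (Example 6.2).

For Shimura varieties of Hodge type with hyperspecial level and $p>2$, Kisin proved that each isogeny class contains the reduction of a special point [Ki3, Thm. 2.2.3]. See [Zh], [KMS], and [GLX] for other levels. The method of [Ki3] picks a type and then enlarges $K$ until the Galois group preserves a suitable lattice, so it does not control $V$. Lee constructed special points in each Newton stratum, for a torus chosen for that purpose [Le].

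Without group structure, Chai, Conrad, and Oort showed that $\mathfrak O_1$ can be avoided over a normal base exactly when the *residual reflex condition* holds [CCO, Ch. 2]. Its local content is that the residue field of $E_\eta$ lies in $k$.

**1.3. Results.** In the next two theorems there is no hypothesis on $p$ or on $\mathcal G$, and no polarization is needed.

**1.3.1. Main Theorem.** *Let $T$ be a maximal torus of endomorphisms of $\mathcal C$. Then $T$ has a type $\eta$ such that, up to $\mathfrak O_1$ and $\mathfrak O_2$, the group $D$ has an adapted lift of type $\eta$ over the ring of integers $V$ of $E_\eta B(k)$, to which the Frobenius endomorphism lifts. In particular, $V=W(k)$ if $T$ is unramified. If $\gamma$ is semisimple, the lift has complex multiplication.*

No lift of type $\eta$ exists over a ring whose fraction field does not contain $E_\eta B(k)$. The type has to be chosen with care, and the next theorem says exactly which types occur over which rings.

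Let $\eta$ be a type with $E_\eta\subset K$. Its reflex norm is
$$N_\eta:K^\times\to T(\mathbb Q_p),\qquad x\mapsto\prod_{\tau:K\to\overline{\mathbb Q}_p}\tau(\eta(x)).$$
Let $v_K$ be the normalized valuation of $K$, and let $w_T:T(\mathbb Q_p)\to X_I$ be the Kottwitz homomorphism.

**1.3.2. Theorem.** *Consider one of the following two situations.*

**(a)** *Both $\mathfrak O_1$ and $\mathfrak O_2$ are allowed, where $\mathfrak O_1$ replaces $K$ by an unramified extension. Put $\Theta:=N_\eta(V^\times)$.*

**(b)** *Only $\mathfrak O_2$ is allowed, and $\gamma\in\mathcal G(B(k))$. Let $\Theta$ be the closure of $\{N_\eta(x)\gamma^{-v_K(x)}\mid x\in K^\times\}$.*

*Then $\Theta$ is a compact subgroup of $T(\mathbb Q_p)$. Let $\Delta$ be its prime-to-$p$ part, let $\Psi:=\{\alpha\in\Phi\mid\alpha(\Delta)=1\}$, and let $\pi_\Psi:=X/\mathbb Z\Psi^\vee$. Up to the allowed operations, $D$ has an adapted lift of type $\eta$ over $V$ if and only if the following three conditions hold:*

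**(i)** *$I$ acts on $X$ through the Weyl group of $\Psi$;*

**(ii)** *$w_T(\Theta)$ has trivial image in $\pi_\Psi$;*

**(iii)** *the image of $\eta$ in $(\pi_\Psi)_\Gamma$ is the Kottwitz invariant $\lambda_\Psi$ of $\phi$ defined in Lemma 2.3.1.*

*In situation (a), conditions (i) and (ii) always hold.*

The hypothesis $\gamma\in\mathcal G(B(k))$ follows from the standard axiom [Va, 1.2.4 (b.i)].

**1.3.3. Theorem.** *Let $(A,\mathcal G)$ be polarized.*

**(a)** *The lift in Theorem 1.3.1 comes from an abelian scheme $A_V$. If $T$ comes from a $\mathbb Q$-torus of self-quasi-isogenies of $A$, then $A_V$ has complex multiplication.*

**(b)** *Conjecture 1.2.2 of [Va] holds for $(A,\mathcal G)$, under either (H1) or (H2).*

**1.3.4. Sharpness.** Section 6 shows the following.

- Ramification cannot be avoided for all tori (6.1).
- The type in Theorem 1.3.1 cannot be prescribed (6.2).
- The operation $\mathfrak O_1$ can be needed although the residual reflex condition holds, and its degree is not bounded independently of $p$ (6.3).
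- Without the polarization, Conjecture 1.2.2 is false, even if (H1) and (H2) both hold (6.4).

The operation $\mathfrak O_2$ is known to be needed; see [CCO] and [KLSS].

**1.4. On tools and contents.** The passage from a type to a Galois representation, and from a lattice back to a $p$-divisible group, follows [Va, Sect. 5] and [Ki3, Sect. 2.2]. It is recalled in Section 2, along with facts on embeddings of tori. The existence of some type goes back to [LR, Lem. 5.11].

The new ingredient is Basic Theorem 3.1, which produces a type whose obstruction is supported on roots that the reflex norm does not see. Section 4 proves Theorems 1.3.1 and 1.3.2. Section 5 treats abelian varieties and Shimura varieties, and Section 6 contains the examples.

## 2. Preliminaries

**2.1. Notations and conventions.** Let $\breve W:=W(\bar k)$ and $\breve B:=B(\bar k)$. For a connected reductive group $H$ over $\mathbb Q_p$, let $w_H:H(\breve B)\to\pi_1(H)_I$ be the Kottwitz homomorphism, and let $\kappa_H$ be its composite with the projection to $\pi_1(H)_\Gamma$. We use these facts from [Ko3].

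- The map $w_H$ is functorial and surjective. It is trivial on the $\breve W$-points of a reductive model.
- A $\sigma$-conjugacy class in $H(\breve B)$ is determined by its Newton point and by $\kappa_H$.
- If $H$ is a torus, the Newton point is the $\Gamma$-average of $\kappa_H$.

The vectors of $M\otimes\breve W$ fixed by $(\phi\circ\mu(p)^{-1})\otimes\sigma$ form a $\mathbb Z_p$-structure $M_0$, and $\mathcal G_{\breve W}$ descends to a reductive, closed subgroup scheme $\mathcal G_0\subset\mathrm{GL}_{M_0}$; see [Va, 2.5]. Let $G$ be its generic fibre. On $M_0\otimes\breve B$ we have
$$\phi=b\sigma,\qquad b:=\sigma(\mu)(p).$$

Fix finitely many tensors $(t_a)$ of $M_0$ whose stabilizer is $\mathcal G_0$ [Ki2, Prop. 1.3.2]. They are fixed by $\phi$. If $\gamma\in\mathcal G(B(k))$, then also $(\phi\circ\mu(p)^{-1})^r\in\mathcal G(B(k))$, so the $t_a$ are tensors of $M$. In that case $\gamma\in T(\mathbb Q_p)$, since $\gamma$ commutes with $T$ and with $\phi$.

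Let $\iota:T_{\breve B}\to G_{\breve B}$ be the given embedding. It satisfies $\iota(\sigma(t))=b\,\sigma(\iota(t))\,b^{-1}$. Hence its geometric conjugacy class and the set $\Phi$ are $\Gamma$-stable. As $G_{\breve B}$ is split, $I$ acts on $X$ through the Weyl group. As $\mu$ has only the weights $0$ and $1$ on $M$,
$$\langle\alpha,\eta\rangle\in\{-1,0,1\}\qquad(\alpha\in\Phi,\ \eta\in\Omega).\tag{1}$$

**2.2. Transfers.** A *transfer* is an embedding $j:T\to G$ over $\mathbb Q_p$ that is geometrically conjugate to $\iota$. By Steinberg's theorem $H^1(\breve B,T)$ is trivial, so $j=g^{-1}\iota g$ with $g\in G(\breve B)$. The element $g^{-1}b\sigma(g)$ centralizes $j(T)$, so it equals $j(b_j)$ with $b_j\in T(\breve B)$. Put
$$\lambda_j:=\kappa_T(b_j)\in X_\Gamma .$$
This does not depend on $g$. Its $\Gamma$-average is $\nu$, and its image in $\pi_1(G)_\Gamma$ is that of $\mu$.

If $j'=y^{-1}jy$ is another transfer, with $y\in G(\breve B)$, then $y\sigma(y)^{-1}=j(c)$ for some $c\in T(\breve B)$. Replacing $g$ by $gy$ gives $b_{j'}=b_jc^{-1}$, so
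$$\lambda_{j'}=\lambda_j-\kappa_T(c).\tag{2}$$
In particular $\lambda_j$ depends only on the $G(\mathbb Q_p)$-conjugacy class of $j$.

**2.2.1. Lemma.** *Let $j$ be a transfer, and let $L\subset G$ be a connected reductive subgroup that contains $j(T)$. Let $\eta$ be a type with the same image as $\lambda_j$ in $\pi_1(L)_\Gamma$. Then there is $y\in L(\breve B)$ such that $j':=y^{-1}jy$ is a transfer with $\lambda_{j'}=\eta$ in $X_\Gamma$.*

*Proof:* Choose $c\in T(\breve B)$ with $\kappa_T(c)=\lambda_j-\eta$. Then $j(c)$ has trivial Newton point and trivial $\kappa_L$. Hence $j(c)=y\sigma(y)^{-1}$ for some $y\in L(\breve B)$. The embedding $y^{-1}jy$ is fixed by $\sigma$, so it is a transfer, and (2) applies. $\square$

**2.3. Integral transfers.** Let $\Delta\subset T(\mathbb Q_p)$ be a finite subgroup of order prime to $p$. Let $\Psi$ be the set of roots trivial on $\Delta$, and let $\pi_\Psi:=X/\mathbb Z\Psi^\vee$. A transfer $j$ is *$\Delta$-integral* if $j(\Delta)\subset\mathcal G_0(\mathbb Z_p)$.

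For such a $j$, the identity component $\mathcal L_j$ of the centralizer of $j(\Delta)$ in $\mathcal G_0$ is a reductive, closed subgroup scheme; see [CGP, Prop. A.8.12] and [Co, Prop. 3.1.3]. Its generic fibre $L_j$ contains $j(T)$ and has root system $\Psi$. Thus $\pi_1(L_j)=\pi_\Psi$.

Part (b) of the next lemma is a variant of [Ko2, Prop. 7.1].

**2.3.1. Lemma.** **(a)** *A $\Delta$-integral transfer exists if and only if $I$ acts on $X$ through the Weyl group $\mathfrak W(\Psi)$.*

**(b)** *The image $\lambda_\Psi$ of $\lambda_j$ in $(\pi_\Psi)_\Gamma$ is the same for all $\Delta$-integral transfers $j$.*

*Proof:* (a) If $j$ exists, then $L_j$ splits over $\breve B$, so $I$ acts through $\mathfrak W(\Psi)$.

Conversely, fix a basis of $\Psi$. Multiply the action of each $\tau\in\Gamma$ on $X$ by the unique element of $\mathfrak W(\Psi)$ that makes it preserve this basis. This gives a new action of $\Gamma$, which is trivial on $I$, and hence a torus $\mathcal T^*$ over $\mathbb Z_p$. Since $\mathfrak W(\Psi)$ fixes $\Delta$ pointwise, $\Delta$ is a finite subgroup of $\mathcal T^*(\mathbb Q_p)$. So it lies in $\mathcal T^*(\mathbb Z_p)$.

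The Frobenius of $\mathcal T^*$ differs from that of a maximal torus of $\mathcal G_0$ by an element of the Weyl group. By Lang's theorem there is therefore an embedding $j^*:\mathcal T^*\to\mathcal G_0$ over $\mathbb Z_p$ that is geometrically conjugate to $\iota$. The connected centralizer $L$ of $j^*(\Delta)$ in $G$ has a reductive model, so it is quasi-split.

View $j^*$ as a geometric embedding of $T$ into $L$. Its $L$-conjugacy class is $\Gamma$-stable, because the two actions on $X$ differ by $\mathfrak W(\Psi)$. In a quasi-split group, a Galois-stable conjugacy class of embeddings of a maximal torus contains a rational one [Ko1, Cor. 2.2]. This rational embedding $j$ agrees with $j^*$ on $\Delta$, so it is $\Delta$-integral.

(b) Let $j$ and $j'=y^{-1}jy$ be $\Delta$-integral, with $y\in G(\breve B)$. Choose maximal tori $\mathcal S\subset\mathcal L_j$ and $\mathcal S'\subset\mathcal L_{j'}$ over $\breve W$. They are split and maximal in $\mathcal G_0$, so they are conjugate under $\mathcal G_0(\breve W)$. Also $y\mathcal S'_{\breve B}y^{-1}$ and $\mathcal S_{\breve B}$ are conjugate under $L_j(\breve B)$. The Weyl group of $\mathcal S$ has representatives in $\mathcal G_0(\breve W)$.

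It follows that $y=zg$ with $z\in L_j(\breve B)$ and $g\in\mathcal G_0(\breve W)$. With $c$ as in (2), we get
$$z^{-1}j(c)\sigma(z)=g\sigma(g)^{-1}\in L_j(\breve B)\cap\mathcal G_0(\breve W)=\mathcal L_j(\breve W).$$
Hence $\kappa_{L_j}(j(c))=0$, and (b) follows from (2). $\square$

**2.3.2. Lemma.** *Let $\mathcal L$ be a reductive group scheme over $\mathbb Z_p$ with generic fibre $L$. Each pro-$p$ subgroup $P\subset L(\mathbb Q_p)$ with $w_L(P)=0$ is $L(\mathbb Q_p)$-conjugate to a subgroup of $\mathcal L(\mathbb Z_p)$.*

*Proof:* The group $P$ fixes a point of the building of $L$. As $w_L(P)=0$, it lies in the parahoric subgroup of that point [HR, Prop. 3]. Its image in the reductive quotient is a $p$-group, so it lies in a Borel subgroup. Hence $P$ lies in an Iwahori subgroup. All Iwahori subgroups are conjugate, and $\mathcal L(\mathbb Z_p)$ contains one. $\square$

**2.4. Adapted lifts.** Let $F^1_K\subset M\otimes K$ be the weight $1$ space of a cocharacter of $\mathcal G_K$ conjugate to $\mu$. Assume that $(M[\frac1p],\phi,F^1_K)$ is admissible, and let $H$ be the associated crystalline representation of $\mathrm{Gal}(\bar K/K)$. Over $K\breve B$ the tensors $t_a$ are fixed by $\phi$ and lie in $\mathrm{Fil}^0$. So they correspond to inertia-invariant tensors $v_a$ of $H$.

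A lattice $\Lambda\subset H$ is *good* if $(\Lambda,(v_a))\simeq(M_0,(t_a))$. A lift $D_V$ of $D(h)$ with Hodge filtration $F^1_K$ is *adapted* if $H^1_{\text{ét}}(D_{\bar K},\mathbb Z_p)$ is good.

**2.4.1. Proposition.** *Each Galois-stable good lattice $\Lambda\subset H$ is the cohomology of an adapted lift $D_V$ of $D(h)$, for some $h\in\mathfrak I(\mathcal C)$. This is a lift with respect to $h\mathcal Gh^{-1}$.*

*Proof:* By [Ki1, Cor. 2.2.6], $\Lambda$ is the cohomology of a $p$-divisible group $D_V$ over $V$. The Dieudonné module of its special fibre is a lattice $M'\subset M[\frac1p]$.

Let $\breve V$ be the ring of integers of $K\breve B$, viewed as a quotient of $\mathfrak S:=\breve W[[u]]$. Let $\mathfrak N$ be the Frobenius pull-back of the Breuil–Kisin module of $\Lambda$ over $\mathfrak S$. We use the following results of [Ki2], which hold for all $p$ by [KM, Thms. 1.5 and 1.12].

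- The $v_a$ define tensors of $\mathfrak N$, and $\mathfrak N$ with these tensors is isomorphic to $(M_0\otimes\mathfrak S,(t_a))$.
- There are isomorphisms $\mathfrak N/u\mathfrak N\simeq M'\otimes\breve W$ and $\mathfrak N\otimes\breve V\simeq H_{\rm dR}\otimes\breve V$ that take these tensors to the $t_a$. Both come from one isomorphism with the Dieudonné crystal, so they agree over $\bar k$.
- The Hodge filtration is split by a cocharacter of the stabilizer of the tensors.

Thus $M'\otimes\breve W=h(M\otimes\breve W)$ for some $h\in G(\breve B)$. Both lattices are defined over $W(k)$, so the coset $h\mathcal G(\breve W)$ is stable under the Frobenius of $\breve B/B(k)$. By Lang's theorem we can take $h\in\mathcal G(B(k))$.

The closure $\mathcal G'$ of $\mathcal G_K$ in $\mathrm{GL}_{H_{\rm dR}}$ is reductive, with special fibre $(h\mathcal Gh^{-1})_k$, because this holds over $\breve V$. For the same reason, the Hodge filtration defines a parabolic subgroup scheme of $\mathcal G'$. A choice of Levi subgroup over $V$ then gives a splitting cocharacter over $V$.

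Reduce this cocharacter to $k$ and lift it to $h\mathcal Gh^{-1}$. The result is a Hodge cocharacter of $(h(M),\phi,h\mathcal Gh^{-1})$. A trivialization of $\mathfrak N$ identifies both group schemes with base changes of $\mathcal G_0$, compatibly over $\bar k$. The geometric conjugacy class of a cocharacter of $\mathcal G_0$ over $\breve V$ or $\breve W$ is determined by its reduction. So this Hodge cocharacter is conjugate to $\mu$, and $h\in\mathfrak I(\mathcal C)$. $\square$

## 3. The basic result

**3.1. Basic Theorem.** *Let $j$ be a transfer. There are a type $\eta$ and roots $\beta_1,\ldots,\beta_n\in\Phi$ such that*
$$\lambda_j=\eta+\beta_1^\vee+\cdots+\beta_n^\vee\quad\text{in }X_\Gamma,\tag{3}$$
*and such that $\langle\beta_i,\tau\eta\rangle=0$ for all $i$ and all $\tau\in\Gamma$.*

Let $T_s$ be the maximal split subtorus of $T$, and let $\Phi_0$ be the set of roots trivial on $T_s$. For $\beta\in\Phi_0$, both $\beta$ and $\beta^\vee$ have $\Gamma$-average $0$. The first step of the proof is the usual argument for Mazur's inequality.

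**3.2. Lemma.** *Equation (3) has a solution with $\eta\in\Omega$ and all $\beta_i\in\Phi_0$.*

*Proof:* After conjugating $j$ by $G(\mathbb Q_p)$, we can assume that $j(T_s)$ extends to a torus of $\mathcal G_0$. Its centralizer $\mathcal Z$ is a Levi subgroup scheme of a parabolic subgroup scheme over $\mathbb Z_p$. Let $U$ be the unipotent radical of the generic fibre of this parabolic, and let $Z:=\mathcal Z_{\mathbb Q_p}$. Put $\mathcal K:=\mathcal G_0(\breve W)$.

Write $j(b_j)=g^{-1}b\sigma(g)$. By the Iwasawa decomposition, $g^{-1}\in U(\breve B)\,z\,\mathcal K$ for some $z\in Z(\breve B)$. Put $b':=z^{-1}j(b_j)\sigma(z)\in Z(\breve B)$. Then $U(\breve B)b'$ meets $\mathcal K\,\sigma(\mu)(p)\,\mathcal K$.

Choose a maximal torus and a Borel subgroup of $\mathcal Z$ over $\mathbb Z_p$, and let $U'\subset Z$ be the unipotent radical of that Borel subgroup. We have $b'\in U'(\breve B)\,\xi(p)\,\mathcal Z(\breve W)$ for a cocharacter $\xi$ of the maximal torus. So $(UU')(\breve B)\,\xi(p)\,\mathcal K$ meets $\mathcal K\,\sigma(\mu)(p)\,\mathcal K$.

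By [BT, Prop. 4.4.4], the dominant conjugate of $\xi$ is at most that of $\sigma(\mu)$ in the dominance order. As $\sigma(\mu)$ is minuscule, $\xi$ is conjugate to it. Let $\eta\in X$ be such that $j\circ\eta$ is $Z$-conjugate to $\sigma^{-1}(\xi)$. Then $\eta\in\Omega$. In $\pi_1(Z)_\Gamma=(X/\mathbb Z\Phi_0^\vee)_\Gamma$ we have
$$\lambda_j=\kappa_Z(b')=\xi=\eta .$$
Since $\Phi_0=-\Phi_0$, the lemma follows. $\square$

**3.3. Proof of 3.1.** Among the solutions given by Lemma 3.2, choose one with $n$ minimal. Taking $\Gamma$-averages in (3) shows that $\eta$ is a type.

Suppose that $\langle\tau\beta_i,\eta\rangle\neq0$ for some $i$ and some $\tau$. The sum of these numbers over the $\Gamma$-orbit of $\beta_i$ is $0$. By (1), some root $\beta$ in this orbit satisfies $\langle\beta,\eta\rangle=-1$. Then
$$\eta+\beta^\vee=s_\beta(\eta)\in\Omega,\qquad\text{and}\qquad\beta^\vee=\beta_i^\vee\ \text{ in }X_\Gamma .$$
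So we can replace $\eta$ by $\eta+\beta^\vee$ and delete $\beta_i$ from (3). This contradicts the minimality of $n$. $\square$

## 4. Proofs of Theorems 1.3.1 and 1.3.2

**4.1. The Galois representation of a type.** A pair $(c,\eta)\in T(\breve B)\times X$ defines a tensor functor from representations of $T$ to filtered isocrystals over a finite extension of $\breve B$. We use two facts from [RZ, Props. 1.20 and 1.21].

- This functor takes admissible values if and only if $\kappa_T(c)-\eta$ is torsion in $X_\Gamma$.
- If $\kappa_T(c)=\eta$ in $X_\Gamma$, its composite with Fontaine's functor is isomorphic to the forgetful fibre functor.

Transfers exist by Lemma 2.3.1 (a), applied with $\Delta=1$. For a transfer $j$ and $\eta\in\Omega$, the element $g$ of 2.2 identifies the base change of $(M[\frac1p],\phi,F^1_\eta)$ to $K\breve B$ with the value of the functor of $(b_j,\eta)$ on the faithful representation $(M_0[\frac1p],j)$. Hence $(M[\frac1p],\phi,F^1_\eta)$ is weakly admissible if and only if $\eta$ is a type. It is then admissible over $K$ by [CF].

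If $T$ lifts to an adapted lift, it preserves the Hodge filtration. That filtration is then split by a unique $\eta\in\Omega$, which is defined over $K$ and is a type. This justifies the last sentence of 1.1.1.

Let $\eta$ be a type with $E_\eta\subset K$, and let $H_\eta$ be its Galois representation. It carries the tensors $v_a$ and a commuting action of $T$. By Lemma 2.2.1 with $L=G$, there are transfers $j'$ with $\lambda_{j'}=\eta$. For any such $j'$, the second fact above gives a $T$-equivariant isomorphism
$$(H_\eta,(v_a))\simeq(M_0[\tfrac1p],(t_a)),\qquad T\text{ acting on the right side through }j'.\tag{4}$$

The inertia group fixes the $v_a$ and commutes with $T$, so it acts through $T(\mathbb Q_p)$. If $\gamma\in\mathcal G(B(k))$, the same holds for the whole Galois group. Call this action $\rho$. Normalize the Artin map so that uniformizers go to geometric Frobenius elements. Then
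$$\rho(\mathrm{Art}(x))=N_\eta(x)^{-1}\gamma^{v_K(x)}\tag{5}$$
for $x\in V^\times$, and for all $x\in K^\times$ if $\gamma\in\mathcal G(B(k))$.

Indeed, let $\varpi$ be a uniformizer of $K$. Push the cohomology of the Lubin–Tate group of $\varpi$ forward along $N_\eta$. This gives a crystalline character $\rho_0$ with values in $T(\mathbb Q_p)$, with Hodge cocharacter $\eta$ and crystalline Frobenius $N_\eta(\varpi)$. It satisfies $\rho_0(\mathrm{Art}(\varpi))=1$ and $\rho_0(\mathrm{Art}(x))=N_\eta(x)^{-1}$ for $x\in V^\times$. The character $\rho\rho_0^{-1}$ is crystalline with trivial Hodge cocharacter, so it is unramified. When it is defined on the whole Galois group, its value on the geometric Frobenius is $\gamma N_\eta(\varpi)^{-1}$. This gives (5).

**4.2. Proposition.** *Let $\Theta\subset T(\mathbb Q_p)$ be any compact subgroup, and define $\Delta$ and $\Psi$ as in Theorem 1.3.2. Then $H_\eta$ has a $\Theta$-stable good lattice if and only if conditions (i) to (iii) of that theorem hold.*

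*Proof:* Under (4), the good lattices are the $gM_0$ with $g\in G(\mathbb Q_p)$. So a $\Theta$-stable one exists if and only if some transfer $j'$ satisfies $\lambda_{j'}=\eta$ and $j'(\Theta)\subset\mathcal G_0(\mathbb Z_p)$.

Suppose that $j'$ exists. It is $\Delta$-integral, so (i) and (iii) hold by Lemma 2.3.1. Also $j'(\Theta)\subset\mathcal L_{j'}(\mathbb Z_p)$, which gives (ii).

Conversely, assume (i) to (iii). By (i) there is a $\Delta$-integral transfer $j$. By (iii) and Lemma 2.2.1, there is a transfer $j'=y^{-1}jy$ with $y\in L_j(\breve B)$ and $\lambda_{j'}=\eta$. It takes values in $L_j$ and agrees with $j$ on $\Delta$.

Write $\Theta=\Delta\times P$, with $P$ a pro-$p$ group. By (ii), $w_{L_j}(j'(P))=0$. By Lemma 2.3.2, after conjugating $j'$ by $L_j(\mathbb Q_p)$ we have $j'(P)\subset\mathcal L_j(\mathbb Z_p)$. This conjugation changes neither $\lambda_{j'}$ nor $j'|_\Delta$. Thus $j'(\Theta)\subset\mathcal G_0(\mathbb Z_p)$. $\square$

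**4.3. Proof of 1.3.2.** In situation (b), formula (5) shows that $\Theta$ is the image of the Galois group. So the theorem follows from Propositions 2.4.1 and 4.2.

In situation (a), $\Theta$ is the image of inertia. The stabilizer of a lattice in the Galois group is open. Hence a lattice is stable under inertia if and only if it is Galois-stable over some finite unramified extension of $K$. So the same two propositions apply.

It remains to check (i) and (ii) in situation (a). Condition (ii) holds because $w_T$ is functorial and $V^\times$ lies in the kernel of the Kottwitz homomorphism of $\mathrm{Res}_{K/\mathbb Q_p}\mathbb G_m$.

Let $T_u\subset T$ be the subtorus with cocharacter group $X^I$. Let $\Delta_0$ be the finite group of elements of $T_u(\mathbb Q_p)$ of order prime to $p$. The prime-to-$p$ part of $V^\times$ consists of roots of unity $\zeta\in W(k)$. For these,
$$N_\eta(\zeta)=\prod_{i=0}^{r-1}\sigma^i(\eta_1(\zeta)),\qquad\eta_1:=\sum_{\tau\in I/I_K}\tau\eta\in X^I,$$
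where $I_K$ is the inertia group of $K$. Hence $\Delta\subset\Delta_0$.

The group $I$ acts through the pointwise stabilizer of $X^I$ in the Weyl group. This stabilizer is generated by reflections in roots that vanish on $X^I$, and such roots are trivial on $\Delta_0$. So (i) holds for $\Delta_0$, and hence for $\Delta$. $\square$

**4.4. Proof of 1.3.1.** By 4.3 and Lemma 2.3.1 (a), there is a $\Delta_0$-integral transfer $j$. Apply Basic Theorem 3.1 to it, and let $\eta$ and $\beta_1,\ldots,\beta_n$ be the result. Enlarge $k$ so that it contains the residue field of $E_\eta$, and put $K:=E_\eta B(k)$. We are in situation (a) of Theorem 1.3.2.

Since $\Delta\subset\Delta_0$, the transfer $j$ is $\Delta$-integral. So $\lambda_\Psi$ is the image of $\lambda_j$. Each $\beta_i$ is orthogonal to all Galois conjugates of $\eta$, so $\beta_i\circ N_\eta=1$ and $\beta_i\in\Psi$. Thus (3) gives condition (iii), and the lift exists.

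Next we lift the Frobenius. Identify the Galois-stable good lattice with $M_0$, compatibly with the tensors. The action of $T$ makes $\nu$ a fractional cocharacter of $G$. The parabolic subgroup that it defines extends to $\mathcal G_0$ and has a Levi subgroup over $\mathbb Z_p$. So there is a $\mathbb Q_p$-point $u$ of its unipotent radical such that the good lattice $uM_0$ is graded by $\nu$.

This lattice is the associated graded of $M_0$ for the filtration defined by $\nu$. It is Galois-stable, because the Galois group commutes with $\nu$. With this lattice, $D_V$ is a direct sum of $p$-divisible groups with isoclinic special fibres.

The element $\gamma$ commutes with $T$, so it is a quasi-endomorphism of $D_V$. It is integral on the étale summand, and its powers tend to $0$ on the other summands. So the Frobenius lifts after one more operation $\mathfrak O_1$.

Finally, let $\gamma$ be semisimple. Then the maximal étale subalgebras of $\mathrm{End}(D)[\frac1p]$ have degree equal to the height of $D$, and one of them commutes with $T$. It preserves $F^1_\eta$, so it lifts to $D_V$ up to isogeny. $\square$

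**4.5. Complements.** **(a)** *Every type is realized over a tame extension of its reflex field, up to $\mathfrak O_1$ and $\mathfrak O_2$.* Let $q_\eta$ be the cardinality of the residue field of $E_\eta$. If $q_\eta-1$ divides the ramification index of $K/E_\eta$, then $\Delta=1$ in situation (a). So $\Psi=\Phi$, and (iii) holds by 2.2.

**(b)** *The degree of $\mathfrak O_1$ can be bounded.* Assume that $\gamma\in\mathcal G(B(k))$ and that $k$ contains the residue field of $E_\eta$. Let $T^+$ be the pro-$p$ part of the kernel of $w_T$ on $T(\mathbb Q_p)$. Let $m$ be the exponent of the quotient of the maximal compact subgroup of $T(\mathbb Q_p)$ by $T^+$.

Over the extension of $k$ of degree $m$, the Galois image is topologically generated by $N_\eta(V^\times)$ and an element of $T^+$. So the conditions in situation (b) coincide with those in situation (a). Hence, if a lift of type $\eta$ exists after some $\mathfrak O_1$, it exists after one of degree $m$.

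## 5. Applications to abelian varieties

**5.1. Proof of 1.3.3 (a).** The Hodge filtration of $D_V$ is split by a cocharacter of $\mathcal G$ with weights $0$ and $1$. So it is isotropic for the polarization, and a multiple of the polarization lifts to $D_V$. The Serre–Tate theorem and Grothendieck's algebraization theorem give the abelian scheme $A_V$.

Suppose that $T=\mathbf T_{\mathbb Q_p}$, for a $\mathbb Q$-torus $\mathbf T$ of self-quasi-isogenies of $A$. By Tate's theorem, the maximal étale subalgebras of $\mathrm{End}(A)\otimes\mathbb Q$ have degree $2\dim A$. One of them commutes with $\mathbf T$. It preserves $F^1_\eta$, so it lifts up to isogeny to $D_V$, and hence to $A_V$. $\square$

**5.2. Proof of 1.3.3 (b).** The Lie algebra of $\mathcal E$ is defined over $\mathbb Q$ inside $\mathrm{End}(A)\otimes B(k)$. So $\mathcal E$ descends to a $\mathbb Q$-group of self-quasi-isogenies of $A$. Under (H1), any maximal torus $\mathbf T$ of this $\mathbb Q$-group gives a maximal torus of endomorphisms, and part (a) applies.

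We now show that (H2) implies (H1) after $\mathfrak O_1$. We use Tate's theorem with Hodge tensors [KMS, Thm. 6], which extends [Ki3, Cor. 2.3.2]. It concerns any Shimura datum of Hodge type, any $p$, and any $\bar k$-point $x$ of the normalized closure of the Shimura variety in a Siegel moduli scheme. It implies that the $\mathbb Q$-group $I_x$ of tensor-preserving self-quasi-isogenies at $x$ has the same rank as the group of the datum.

Embed $\overline{B(k)}$ into $\mathbb C$, and let $\mathbf G$ be the stabilizer of the Betti realizations of the given Hodge cycles. We have $\mathbf G_{\mathbb C}\simeq\mathcal G_{\mathbb C}$, so $\mathbf G$ is connected and reductive. It contains the Mumford–Tate group. As in 5.1, a multiple of the polarization lifts to the given abelian scheme, so $\mathbf G$ consists of symplectic similitudes.

Let $\mathbf G_2$ be the product of those $\mathbb Q$-simple factors of $\mathbf G^{\rm der}$ that centralize the Hodge structure. Let $\mathbf G_1$ be generated by the other factors and the connected centre. Then $\mathbf G_1$ belongs to a Shimura datum of Hodge type, and $A_{\bar k}$ is isogenous to the fibre at a point $x$ as above. So $I_x$ has the same rank as $\mathbf G_1$.

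The Lie algebra of $\mathbf G_2$ consists of quasi-endomorphisms of the geometric generic fibre, and these specialize to $A_{\bar k}$. After $\mathfrak O_1$, the group $\mathcal E$ therefore contains the extensions to $B(k)$ of $I_x^0$ and $\mathbf G_2$. These commute and have finite intersection, so (H1) holds. $\square$

The next result adds the field of definition to [Ki3, Thm. 2.2.3].

**5.3. Corollary.** *Let $p>2$, and let $\mathcal N$ be the integral canonical model of a Shimura variety of Hodge type with hyperspecial level at $p$. Let $x\in\mathcal N(\bar k)$, and let $\mathbf T$ be a maximal torus of $I_x$. For some type $\eta$ of $\mathbf T_{\mathbb Q_p}$, the isogeny class of $x$ contains the reduction of a special point to which $\mathbf T$ lifts and which is defined over the ring of integers of $E_\eta\breve B$. If $\mathbf T$ is unramified at $p$, this is a $W(\bar k)$-point.*

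*Proof:* As $I_x$ has full rank, Theorems 1.3.1 and 1.3.3 (a) give an element $h$ and an adapted CM lift of $A(h)$, the abelian variety with $p$-divisible group $D(h)$. By [Ki3, Prop. 1.4.4], $A(h)$ with its tensors defines a point $x'$ in the isogeny class of $x$. The module $\mathfrak N$ of 2.4.1 shows that the lift is also adapted in Kisin's sense. By [Ki3, Prop. 1.1.13] and [Ki2, Prop. 2.3.5], it comes from a point of the completion of $\mathcal N$ at $x'$. This point is special, since its abelian variety has complex multiplication. $\square$

## 6. Examples

**6.1. Ramification can be unavoidable.** This is the ramified almost ordinary case of [OS]. Choose a real quadratic field in which $p=v_1v_2$ splits. Choose a CM quadratic extension $L$ of it in which $v_1$ splits and $v_2=w^2$ ramifies. Let $A$ be a principally polarized abelian surface over $k$ that is isogenous to the reduction of a surface with CM by $L$. Its slopes are $0,\frac12,1$.

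Each power of its Frobenius generates a subfield of $L$ with at least three places above $p$, so it generates $L$. Take $\mathcal G:=\mathrm{GSp}(M)$. It is of type $B_2$ and satisfies all hypotheses of [Va, Thm. 1.2.5].

Suppose that, up to $\mathfrak O_1$ and $\mathfrak O_2$, the Frobenius lifts to a lift over $W(k)$. Then the Hodge filtration is $L$-stable and meets the slope $\frac12$ part in a $B(k)$-line. But that part is a one-dimensional space over the field $L_w\otimes_{\mathbb Q_p}B(k)$, so it has no $L$-stable $B(k)$-line. This is a contradiction.

**6.2. The type cannot be prescribed.** Here and in 6.3, let $p$ be odd, $k=\mathbb F_{p^2}$, and $O:=W(k)$. For $c\in O^\times$, let $N(c):=Oe\oplus Of$, with
$$\phi(e)=cf,\qquad\phi(f)=-pc^{-1}e,\qquad\langle e,f\rangle=1 ,$$
where $\langle\,,\rangle$ is alternating. Let $a\in O$ act on $e$ by $a$ and on $f$ by $\sigma(a)$.

The lattice $N(c)$ with Hodge line $Of$ defines a $p$-divisible group over $W(k)$ with $O$-action. So does the lattice $Ope\oplus Of$ with Hodge line $Ope$. The form is perfect on the first lattice, and is $p$ times a perfect form on the second. So the étale cohomology is a hermitian line over $B(k)$, whose discriminant has even valuation in the first case and odd valuation in the second. We also use the following fact:

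$(*)$ *A hermitian plane whose discriminant has odd valuation has no $O$-lattice that is self-dual up to a scalar.*

Take $M:=N(1)\oplus N(1)$ and $\mathcal G:=\mathrm{GSp}(M)$. Let $T$ consist of the pairs in $B(k)^\times\times B(k)^\times$ with equal norms. Let $\eta$ be the type with $F^1_\eta=\langle f_1,e_2\rangle$. Then $T$ is unramified and $E_\eta=B(k)$.

If $K$ has absolute ramification index $d$, then in situation (a) the group $\Delta$ consists of the pairs $(\sigma(\zeta)^d,\zeta^d)$ with $\zeta^{p^2-1}=1$. If $p+1$ divides $d$, then $\Delta$ is central and the lift exists. Otherwise $\mathbb Z_p[\Delta]\simeq O$, and $(*)$ shows that no good lattice is $\Delta$-stable. Thus, up to $\mathfrak O_1$ and $\mathfrak O_2$, an adapted lift of type $\eta$ exists if and only if $p+1$ divides $d$.

**6.3. The residual reflex condition is not sufficient.** Choose roots of unity $c_1,c_2,c_3\in O^\times$ such that the $u_i:=c_i^{p-1}$ are distinct. Write
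$$N(c_1)\oplus N(c_2)\oplus N(c_3)=N^e\oplus N^f,$$
where $N^e$ and $N^f$ are spanned by the $e_i$ and the $f_i$. The reductions of the $c_i$ are linearly dependent over $\mathbb F_p$, and the norm $k\to\mathbb F_p$ is onto. So there is $x=\sum x_ie_i\in N^e\setminus pN^e$ with $\langle x,\phi(x)\rangle=\sum c_ix_i\sigma(x_i)\in pO$. Put
$$M^e:=Ox+pN^e,\qquad M^f:=\{y\in N^f\mid\langle x,y\rangle\in pO\},\qquad M:=M^e\oplus M^f.$$

The quotients $M^f/\phi(M^e)$ and $M^e/\phi(M^f)$ are $k$-vector spaces of dimensions $1$ and $2$. The form $p^{-1}\langle\,,\rangle$ is perfect on $M$. So $M$, with the group $\mathcal G$ of $O$-linear similitudes, is a Shimura $F$-crystal.

The element $\gamma$ acts on $N(c_i)$ as $-pu_i$, so the diagonal torus $T$ is the only maximal torus of endomorphisms. Its types have $F^1_\eta=\langle f_i,f_j,e_l\rangle$ with $\{i,j,l\}=\{1,2,3\}$. All three are defined over $B(k)$, so the residual reflex condition holds.

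We claim that if the $u_i^m$ are distinct, then no adapted lift carrying $T$ exists over any $V$ with residue field $\mathbb F_{p^{2m}}$, even after $\mathfrak O_2$. By (5), the Galois image contains an element $(\theta_1,\theta_2,\theta_3)$ with $\theta_i/\theta_j=(u_i/u_j)^m\not\equiv1\pmod p$. One of $\theta_i,\theta_j$, say $\theta_i$, is therefore incongruent modulo $p$ to both other components. So a Galois-stable $O$-lattice is the orthogonal sum of a lattice in the $i$-th line and a lattice in the plane spanned by the other two. That plane has discriminant of odd valuation, so by $(*)$ the lattice is not good. This proves the claim.

Take $(u_i)=(1,\zeta,\zeta^2)$ with $\zeta$ of order $p+1$. Then the degree of $\mathfrak O_1$ must be a multiple of $(p+1)/2$.

If $p\equiv2\pmod3$, take instead the three cube roots of unity. Then the $N(c_i)$ come from the cubic twists of the elliptic curve $y^2=x^3+1$ over $k$. So $M$ comes from a principally polarized abelian threefold for which $\mathfrak O_1$ is needed.

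**6.4. A counterexample to Conjecture 1.2.2.** The idea is related to the isogeny classes without special points that occur for groups which are not quasi-split at $p$; cf. [LR] and [KMS].

Let $p$ be any prime, and let $F$ be an imaginary quadratic field in which $p$ is inert. By weak approximation, choose a totally real quartic field $L_0$ without quadratic subfields in which $p$ is a product of two unramified primes of degree $2$. The field $L:=L_0F$ has four places $w_1,\bar w_1,w_2,\bar w_2$ above $p$, each with completion $F_p$.

Reducing a suitable abelian fourfold with CM by $O_L$, we get $A$ over a finite field $k\supsetneq\mathbb F_{p^2}$ with slopes $\frac12,\frac12,1,0$ at these places. Each power of the Frobenius generates a CM subfield of $L$ with at least three places above $p$. By the choice of $L_0$, this subfield is $L$. Hence $\mathrm{End}(A_{\bar k})\otimes\mathbb Q=L$.

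*Every CM lift has $F$-signature $(3,1)$ or $(1,3)$.* A CM lift of a variety isogenous to $A_{\bar k}$ has CM by $L$. By the Shimura–Taniyama formula, its CM type contains both embeddings over $w_2$, none over $\bar w_2$, and one over each of $w_1$ and $\bar w_1$. The last two are not complex conjugate, so they agree on $F$. This gives the signature.

*There is a lift over $W(k)$ of signature $(2,2)$.* Fix a polarization of $A$. The slope $\frac12$ part of $M[\frac1p]$ is a sum $N_1\oplus N_2$ of two eigenplanes of $F$. They are isotropic, dual to each other, and interchanged by $\phi$. As $\sigma^2\ne1$, some line $\ell\subset N_1$ is not stable under $\phi^2$. Let $\ell'\subset N_2$ be its annihilator, and let $F^1$ be the sum of $\ell$, $\ell'$, and the slope $1$ part. It is Lagrangian and $F$-stable, of signature $(2,2)$.

This filtration is weakly admissible. Indeed, a subobject of $N_1\oplus N_2$ that violates weak admissibility would have rank $2$ and would equal $\ell\oplus\ell'$. This would make $\ell$ stable under $\phi^2$.

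Choose a lattice in the associated Galois representation that is stable under the Galois group and under $O_F$. By [Ki1, Cor. 2.2.6] and the argument of 5.1, it gives an abelian scheme $A'_{W(k)}$ with an $O_F$-action of signature $(2,2)$. Its special fibre $A'$ is isogenous to $A$.

Let $M'$ be the Dieudonné module of $A'$, and let $\mathcal G\simeq\mathrm{GL}_4\times\mathrm{GL}_4$ be the centralizer of $O_F$ in $\mathrm{GL}_{M'}$. Then $(M',\phi,\mathcal G)$ is a Shimura $F$-crystal. Condition (H1) holds because $\mathcal E=(L\otimes B(k))^\times$ has rank $8$. Condition (H2) holds with the elements of $O_F$ as Hodge cycles.

The operations $\mathfrak O_1$ and $\mathfrak O_2$ preserve the signature $(2,2)$. For a lift with respect to $\mathcal G$, the centre of the reductive closure splits both $H_{\rm dR}$ and its Hodge filtration into two summands, compatibly with reduction. So every such lift has signature $(2,2)$, and none has complex multiplication.

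## References

[BT] F. Bruhat and J. Tits, *Groupes réductifs sur un corps local. I*, Publ. Math. IHÉS **41** (1972), 5–251.

[CCO] C.-L. Chai, B. Conrad, and F. Oort, *Complex multiplication and lifting problems*, Math. Surveys Monogr. **195**, Amer. Math. Soc., 2014.

[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. **140** (2000), 1–43.

[Co] B. Conrad, *Reductive group schemes*, Autour des schémas en groupes I, Panor. Synthèses **42/43** (2014), 93–444.

[CGP] B. Conrad, O. Gabber, and G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge Univ. Press, 2015.

[GLX] I. Gleason, D. G. Lim, and Y. Xu, *The connected components of affine Deligne–Lusztig varieties*, arXiv:2208.07195.

[HR] T. Haines and M. Rapoport, *On parahoric subgroups*, Adv. Math. **219** (2008), 188–198.

[Ki1] M. Kisin, *Crystalline representations and $F$-crystals*, Progr. Math. **253** (2006), 459–496.

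[Ki2] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. Amer. Math. Soc. **23** (2010), 967–1012.

[Ki3] M. Kisin, *Mod $p$ points on Shimura varieties of abelian type*, J. Amer. Math. Soc. **30** (2017), 819–914.

[KLSS] M. Kisin, Y. H. J. Lam, A. N. Shankar, and P. Srinivasan, *Finiteness of reductions of Hecke orbits*, arXiv:2109.05147.

[KM] W. Kim and K. Madapusi Pera, *2-adic integral canonical models*, Forum Math. Sigma **4** (2016), e28. Numbering as in arXiv:1512.02540.

[KMS] M. Kisin, K. Madapusi Pera, and S. W. Shin, *Honda–Tate theory for Shimura varieties*, Duke Math. J. **171** (2022), 1559–1614.

[Ko1] R. Kottwitz, *Rational conjugacy classes in reductive groups*, Duke Math. J. **49** (1982), 785–806.

[Ko2] R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. **275** (1986), 365–399.

[Ko3] R. Kottwitz, *Isocrystals with additional structure. II*, Compositio Math. **109** (1997), 255–339.

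[Le] D. U. Lee, *Non-emptiness of Newton strata of Shimura varieties of Hodge type*, arXiv:1603.04563.

[LR] R. Langlands and M. Rapoport, *Shimuravarietäten und Gerben*, J. Reine Angew. Math. **378** (1987), 113–220.

[OS] A. Oswal and A. N. Shankar, *Almost ordinary abelian varieties over finite fields*, arXiv:1901.01589.

[RZ] M. Rapoport and T. Zink, *Period spaces for $p$-divisible groups*, Ann. of Math. Stud. **141**, Princeton Univ. Press, 1996.

[Ta] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini*, Séminaire Bourbaki, Exp. 352 (1968/69).

[Va] A. Vasiu, *CM lifts for isogeny classes of Shimura $F$-crystals over finite fields*, arXiv:math/0304128, version of June 19, 2012.

[Zh] R. Zhou, *Mod $p$ isogeny classes on Shimura varieties with parahoric level structure*, Duke Math. J. **169** (2020), 2937–3031.

[Zi] T. Zink, *Isogenieklassen von Punkten von Shimuramannigfaltigkeiten mit Werten in einem endlichen Körper*, Math. Nachr. **112** (1983), 103–124.
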